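\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Boson Stars before Collapse:\\ Optimal Convergence in Energy and the Role of the Cutoff}
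\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the dynamics of $N$ gravitating semi-relativistic bosons, with coupling $\lambda/N$ and short distance cutoff $\alpha_N$, to the Hartree dynamics before its blow-up time. For initial data in $H^1$ and $\log(1/\alpha_N)=o(N)$, all marginals converge in the energy trace norm at the optimal rate $N^{-1}+\alpha_N$. Convergence in this norm also holds for all data of finite energy. We then show that, for every supercritical $\lambda$, a lower bound on the cutoff is indispensable: if $\alpha_N$ vanishes too quickly, the kinetic energy per particle is unbounded on arbitrarily short time intervals, for generic regular data. For the moments of order $\sigma\in(1,2]$ of the kinetic energy, our condition on $\log(1/\alpha_N)$ is sharp up to a factor $\log N$.
\end{abstract}

\section{Introduction and main results}

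A boson star is a cloud of $N$ bosons with kinetic energy $S=\sqrt{1-\Delta}$, held together by Newtonian gravity. In the mean field scaling the gravitational constant is $G=\lambda/N$, and the Hamiltonian is
\begin{equation}\label{eq:H}
H=K-GV_\alpha,\qquad K=\sum_{j}S_j,\qquad V_\alpha=\sum_{i<j}v_\alpha(x_i-x_j),\qquad v_\alpha(x)=\frac1{|x|+\alpha}.
\end{equation}
It acts on the symmetric functions in $L^2(\bR^{3N})$. For $\alpha=0$ both terms have the same homogeneity at short distances, so stability depends on $\lambda$. Let $G_n$ be the largest constant such that $\sum_{j\le n}|\nabla_j|\ge G_n\sum_{i<j\le n}|x_i-x_j|^{-1}$. Lieb and Yau \cite{LY} proved that $nG_n\to\lambda_c$, where
\[
\frac1{\lambda_c}=\sup_{\|f\|=1}\frac{\la f,(v_0*|f|^2)f\ra}{2\la f,|\nabla|f\ra}.
\]
For $\lambda>\lambda_c$ and large $N$, the Hamiltonian without cutoff is therefore unbounded below. As in \cite{MS}, we take $\alpha>0$, which makes $H$ self-adjoint on $H^1$, and we let $\alpha=\alpha_N\to0$.

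Let $\psi_{N,t}=e^{-itH}\ph^{\otimes N}$ with $\|\ph\|=1$, and let $\gamma^{(k)}_{N,t}$ be its $k$-particle marginal, normalized to have trace one. One expects $\gamma^{(k)}_{N,t}$ to be close to $|\ph_t\ra\la\ph_t|^{\otimes k}$, where
\begin{equation}\label{eq:hartree}
i\partial_t\ph_t=S\ph_t-\lambda(v_0*|\ph_t|^2)\ph_t,\qquad \ph_0=\ph .
\end{equation}
By \cite{L}, for $s\ge1/2$ and $\ph\in H^s(\bR^3)$ this equation has a unique maximal solution in $C([0,T_c);H^s)$. If $T_c<\infty$, then $\|\ph_t\|_{H^{1/2}}\to\infty$ as $t\to T_c$. Such blow-up does occur for $\lambda>\lambda_c$ \cite{FL}. To detect it in the many body system one needs a topology that controls the kinetic energy, namely the \emph{energy norm}
\[
\|A\|_{\en}=\tr\big|K_k^{1/2}AK_k^{1/2}\big|,\qquad K_k=S_1+\dots+S_k .
\]

Convergence in trace norm was first proved, for small coupling, by Elgart and Schlein \cite{ES}; Knowles and Pickl \cite{KP} obtained the rate $N^{-1/2}$. The supercritical regime was treated by Michelangeli and Schlein \cite{MS}. For $\ph\in H^2$ and cutoffs bounded below by an inverse power of $N$, they showed that
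\begin{equation}\label{eq:MS}
\sup_{0\le t\le T}\big\|\gamma^{(1)}_{N,t}-|\ph_t\ra\la\ph_t|\big\|_{\en}\le C\big(N^{-1/4}+\alpha_N^{1/2}\big),\qquad T<T_c .
\end{equation}
Later improvements concern weaker norms. Lee \cite{Lee} obtained the rate $1/N$ in trace norm, for $\ph\in H^1$ and $\alpha_N\le N^{-4}$. Hott \cite{Ho} reached $\ph\in H^{2/3}$, and proved rates in Sobolev trace norms strictly below the energy norm. For non-relativistic particles, the energy norm is studied in \cite{AH,MPP}. For stable systems, Wigner measures give qualitative results with finite energy data \cite{Li}. To our knowledge, \eqref{eq:MS} has remained the best result in the energy norm for boson stars.

Our first theorem gives the optimal rate. It covers all marginals, needs one derivative less than \eqref{eq:MS}, and allows exponentially small cutoffs.

\begin{theorem}\label{thm:rate}
For $\lambda\in\bR$ and $k\ge1$ there is $b=b(\lambda,k)$ with the following property. Let $\ph\in H^1(\bR^3)$, $\|\ph\|=1$, $0<T<T_c$, and set
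\[
I=\int_0^T\|\ph_t\|_{H^{1/2}}^2\,dt,\qquad D=D(T)=\big(2\|\ph\|_{H^1}e^{I}\big)^b .
\]
If $e^{-N/D}\le\alpha\le1/D$, then for all $0\le t\le T$
\begin{align}
\big\|\gamma^{(k)}_{N,t}-|\ph_t\ra\la\ph_t|^{\otimes k}\big\|_{\en}&\le D\,(N^{-1}+\alpha),\label{eq:rate}\\
\big\|\big(K/N-\|\ph_t\|_{H^{1/2}}^2\big)\psi_{N,t}\big\|&\le D\,(N^{-1/2}+\alpha).\label{eq:var}
\end{align}
\end{theorem}

{\it Remarks.} Neither term in \eqref{eq:rate} can be improved, even in trace norm; see Proposition \ref{prop:sharp}. The condition on the cutoff holds for every $T<T_c$ and all large $N$ if
\begin{equation}\label{eq:subexp}
\alpha_N\to0,\qquad \log(1/\alpha_N)=o(N).
\end{equation}

\medskip
We count particles outside the condensate with the projections of \cite{P,KP,MPP}. It was observed in \cite{MS} that these excitations form a subcritical system as long as they are a small fraction of all particles. We show that the opposite event is exponentially unlikely. Conservation of the energy and of its variance then controls the kinetic energy of the excitations. These two conservation laws were used for related purposes in \cite{AH} and \cite{LP}, respectively.

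Exponential moments of the number of excitations were estimated by Ginzburg, Rademacher and De Palma \cite{GRD}. We use a truncated version of their weight, whose growth is governed by the $H^{1/2}$ norm of the condensate instead of its $H^1$ norm. This lets us treat the whole energy space.

\begin{theorem}\label{thm:energy}
Let $\lambda\in\bR$, $\ph\in H^{1/2}(\bR^3)$, $\|\ph\|=1$, and assume \eqref{eq:subexp}. Then, for all $k\ge1$ and $T<T_c$,
\begin{equation}\label{eq:conv}
\lim_{N\to\infty}\ \sup_{0\le t\le T}\big\|\gamma^{(k)}_{N,t}-|\ph_t\ra\la\ph_t|^{\otimes k}\big\|_{\en}=0 .
\end{equation}
If $\lambda<\lambda_c$, this holds for every positive sequence $\alpha_N\to0$.
\end{theorem}

The trace norm results of \cite{MS,Lee} require no lower bound on $\alpha_N$. It is natural to ask whether \eqref{eq:conv} also holds without one. The answer is negative for every supercritical coupling.

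\begin{theorem}\label{thm:fail}
Let $\lambda>\lambda_c$, $s\ge1$ and $1\le\sigma\le2$. There is $C=C(s,\sigma)$ such that the following holds. Assume that, for all large $N$,
\[
\log\frac1{\alpha_N}\ge\begin{cases}CN\log N&\text{if }\sigma>1,\\ N^{CN}&\text{if }\sigma=1.\end{cases}
\]
Then, for all $\ph$ in a dense $G_\delta$ subset of $\{\ph\in H^s(\bR^3):\|\ph\|=1\}$ and all $T>0$,
\[
\limsup_{N\to\infty}\int_0^T\big\la\psi_{N,t},(K/N)^\sigma\psi_{N,t}\big\ra\,dt=\infty .
\]
In particular, for the cutoffs and data of the case $\sigma=1$, \eqref{eq:conv} fails for every $0<T<T_c$.
\end{theorem}

{\it Remark.} Under \eqref{eq:subexp}, the same moments converge to $\|\ph_t\|_{H^{1/2}}^{2\sigma}$ for $t<T_c$, by \eqref{eq:var}. For $1<\sigma\le2$ the threshold for $\log(1/\alpha_N)$ is thus determined up to a factor $\log N$. For $\sigma=1$ we prove that a restriction is necessary, but we do not locate the threshold.

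\medskip
The divergence comes from an unlikely event: a barely supercritical cluster of particles collapses long before the star does. We prove this by a virial argument for the smallest unstable cluster. Polarization and Baire's theorem then transfer the conclusion to generic factorized data.

Since the constant in Theorem \ref{thm:rate} is explicit, we also obtain a quantitative form of the collapse result of \cite{MS}.

\begin{corollary}
Let $\ph\in H^1(\bR^3)$ be normalized, with $T_c<\infty$, and assume \eqref{eq:subexp}. Let $D$ be as in Theorem \ref{thm:rate} with $k=1$. If $t_N\uparrow T_c$ and $D(t_N)\big(\alpha_N+N^{-1}\log(1/\alpha_N)\big)\to0$, then
\[
\tr S\gamma^{(1)}_{N,t_N}=\|\ph_{t_N}\|_{H^{1/2}}^2+o(1)\longrightarrow\infty .
\]
\end{corollary}

\begin{proof}
For large $N$, Theorem \ref{thm:rate} applies with $T=t_N$, and the right side of \eqref{eq:rate} tends to zero.
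\end{proof}

Sections \ref{sec:hartree} and \ref{sec:exc} contain preliminary estimates. Theorems \ref{thm:energy}, \ref{thm:rate} and \ref{thm:fail} are proved in Sections \ref{sec:number}, \ref{sec:rate} and \ref{sec:fail}, respectively. We write $\|f\|_{H^s}=\|S^sf\|$ and $\la A\ra_\psi=\la\psi,A\psi\ra$, omitting $\psi$ when it is clear. Constants implicit in $\lesssim$ depend only on $\lambda$.

\section{Bounds on the Hartree dynamics}\label{sec:hartree}

We use the inequalities
\begin{equation}\label{eq:hardy}
|x|^{-1}\le\tfrac\pi2|\nabla|,\qquad |x|^{-2}\le4|\nabla|^2,\qquad |x_1-x_2|^{-2}\le4|\nabla_1||\nabla_2| .
\end{equation}
The first two are those of Kato and Hardy. The third follows from the second by applying the three lines theorem to $|x_1-x_2|^{-1}|\nabla_1|^{-z}|\nabla_2|^{z-1}$.

With the convention $f(x)=\int\hat f(\eta)e^{i\eta\cdot x}d\eta$, we have $\hat v_0=(2\pi^2|\eta|^2)^{-1}$ and
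\[
\hat v_0(\eta)-\hat v_\alpha(\eta)=\frac{\alpha}{2\pi^2|\eta|}\int_0^\infty\frac{\sin(|\eta|r)}{r+\alpha}\,dr=\frac{\alpha}{2\pi^2|\eta|}\int_0^\infty\frac{e^{-\alpha|\eta|r}}{1+r^2}\,dr .
\]
Consequently
\begin{equation}\label{eq:fourier}
0\le\hat v_\alpha\le\hat v_0,\qquad \hat v_0-\hat v_\alpha\lesssim\alpha|\eta|^{-1}.
\end{equation}

\begin{lemma}\label{lm:tri}
Let $v=v_\alpha(x_1-x_2)$. Uniformly in $\alpha\ge0$,
\begin{gather}
\|S_1^{1/2}S_2^{-1/2}\,v\,S_1^{-1/2}S_2^{-1/2}\|+\|S_1^{1/2}S_2^{-1}\,v\,S_1^{-1/2}\|\lesssim1,\label{eq:op}\\
\|(v_\alpha*(f_1f_2))f_3\|_{H^{1/2}}\lesssim\min\big\{\|f_1\|_{H^{1/2}}\|f_2\|_{H^{1/2}},\,\|f_1\|_{H^1}\|f_2\|\big\}\,\|f_3\|_{H^{1/2}},\label{eq:tri}\\
\|(v_\alpha*|f|^2)f\|_{H^1}\lesssim\|f\|_{H^{1/2}}^2\|f\|_{H^1},\label{eq:tame}\\
\|((v_0-v_\alpha)*|f|^2)f\|_{H^{1/2}}\lesssim\alpha\|f\|_{H^1}^3 .\label{eq:diff}
\end{gather}
\end{lemma}

\begin{proof}
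Put $\rho=|x_1-x_2|$. The symbol of $S$ satisfies $S(\xi+\eta)^{1/2}\le S(\xi)^{1/2}+|\eta|^{1/2}$. By \eqref{eq:fourier}, the momentum space kernel of $S_1^{1/2}vS_1^{-1/2}$ is therefore dominated by that of $\rho^{-1}+C\rho^{-3/2}S_1^{-1/2}$. For \eqref{eq:op} it thus suffices that
\[
S_2^{-1/2}\rho^{-1/2}\big(\rho^{-1/2}S_2^{-1/2}+C\rho^{-1}S_1^{-1/2}S_2^{-1/2}\big)\quad\text{and}\quad S_2^{-1}\rho^{-1}\big(1+C\rho^{-1/2}S_1^{-1/2}\big)
\]
be bounded, which follows from \eqref{eq:hardy}. Testing \eqref{eq:op} on product functions gives \eqref{eq:tri}.

For \eqref{eq:tame}, use $\|v_\alpha*|f|^2\|_\infty\lesssim\|f\|^2_{H^{1/2}}$, $\|f\|_6\lesssim\|f\|_{H^1}$, and the Hardy--Littlewood--Sobolev bound $\|\nabla v_\alpha*|f|^2\|_3\lesssim\|f\|_3^2\lesssim\|f\|_{H^{1/2}}^2$.

Finally, let $\hat F=|\hat f|$. Domination in momentum space bounds the left side of \eqref{eq:diff} by a multiple of
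\[
\alpha\big\||x|^{-2}*|F|^2\big\|_\infty\|F\|_{H^{1/2}}+\alpha\big\||x|^{-5/2}*|F|^2\big\|_6\|F\|_3 .
\]
We conclude by Hardy's inequality and $\||x|^{-5/2}*|F|^2\|_6\lesssim\|F\|_6^2$.
\end{proof}

It is convenient to compare the many body dynamics first with the solution of
\begin{equation}\label{eq:u}
i\partial_tu_t=Su_t+(w*|u_t|^2)u_t,\qquad w=-\lambda(1-N^{-1})v_\alpha,
\end{equation}
with normalized $u_0\in H^1$. For $\alpha>0$ both $w$ and $\nabla w$ are bounded. Hence the solution is global, belongs to $C(\bR;H^1)\cap C^1(\bR;L^2)$, and conserves the $L^2$ norm and the energy
\[
\cE(u)=\la u,Su\ra+\tfrac12\la u,(w*|u|^2)u\ra=N^{-1}\la H\ra_{u^{\otimes N}} .
\]

\begin{proposition}\label{prop:stab}
Let $\ph\in H^{1/2}$ be normalized, let $T<T_c$ and $I=\int_0^T\|\ph_t\|^2_{H^{1/2}}dt$, and put
\[
\eps=\|u_0-\ph\|_{H^{1/2}}+\int_0^T\big\|\big((w+\lambda v_0)*|\ph_t|^2\big)\ph_t\big\|_{H^{1/2}}\,dt .
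\]
There is $c_0=c_0(\lambda)$ such that, if $\eps e^{c_0I}<1$, then on $[0,T]$
\[
\|u_t-\ph_t\|_{H^{1/2}}\le\eps e^{c_0I},\qquad\|u_t\|_{H^{1/2}}\le2\|\ph_t\|_{H^{1/2}},\qquad\|u_t\|_{H^1}\le e^{c_0I}\|u_0\|_{H^1}.
\]
The integral in $\eps$ tends to zero as $N^{-1}+\alpha\to0$. If $\ph\in H^1$, it is $\lesssim(N^{-1}+\alpha)Te^{3c_0I}\|\ph\|^3_{H^1}$.
\end{proposition}

\begin{proof}
Let $d(t)=\|u_t-\ph_t\|_{H^{1/2}}$, and note that $\|\ph_t\|_{H^{1/2}}\ge1$. As long as $d\le1$, Duhamel's formula and \eqref{eq:tri} give $d(t)\le\eps+c_0\int_0^t\|\ph_{t'}\|^2_{H^{1/2}}d(t')\,dt'$. Gronwall's lemma and continuity give the first two bounds. The third follows in the same way from \eqref{eq:tame}, as does $\|\ph_t\|_{H^1}\le e^{c_0I}\|\ph\|_{H^1}$.

Since $w+\lambda v_0=\lambda(v_0-v_\alpha+v_\alpha/N)$, the last claim follows from \eqref{eq:tri} and \eqref{eq:diff}. By the same estimates, the maps $f\mapsto((w+\lambda v_0)*|f|^2)f$ are uniformly Lipschitz on bounded subsets of $H^{1/2}$ and tend to zero on the dense subspace $H^1$. Dominated convergence gives the remaining claim.
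\end{proof}

\section{Condensate and excitations}\label{sec:exc}

Fix a normalized $u\in H^1$ and a number $m\ge\|u\|_{H^1}$ with $m^2\ge2|\lambda|$. Put $\kappa=\|u\|_{H^{1/2}}^2$, so that $1\le\kappa\le m$. With $p=|u\ra\la u|$ and $q=1-p$, the number and the kinetic energy of the excitations are
\[
\cN=\sum_jq_j,\qquad\cK=\sum_jq_jS_jq_j\ge\cN .
\]
These operators commute. Let $\Pi_l=\one(\cN=l)$. For symmetric $\psi$, averaging over the particle labels gives
\begin{equation}\label{eq:count}
\begin{gathered}
\|q_1\cdots q_j\psi\|^2\le N^{-j}\la\cN^j\ra,\qquad A_j^2:=\|S_1^{1/2}q_1\cdots q_j\psi\|^2\le N^{-j}\la\cK\cN^{j-1}\ra,\\
\|S_1^{1/2}S_2^{1/2}q_1q_2\psi\|\le2N^{-1}\|\cK\psi\| .
\end{gathered}
\end{equation}
Note that $A_1\ge A_2\ge\cdots$.

Suppose that $\|\psi\|=1$, let $\gamma^{(k)}$ be the marginals of $\psi$, and set $A_0=1$. For $X\subset\{1,\dots,k\}$ let $Q_X=\prod_{j\in X}q_j\prod_{j\le k,\,j\notin X}p_j$. Then $\|K_k^{1/2}Q_X\psi\|^2\le k\kappa A_{|X|}^2$. Since partial traces do not increase the trace norm,
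\begin{equation}\label{eq:blocks}
\|Q_X\gamma^{(k)}Q_{X'}\|_{\en}\le k\kappa A_{|X|}A_{|X'|},\qquad\|Q_\emptyset\gamma^{(k)}Q_\emptyset-p^{\otimes k}\|_{\en}\le k^2\kappa A_1^2 .
\end{equation}
We will also need the functions
\[
\beta^{(j)}=q_1\cdots q_j\gamma^{(j)}u^{\otimes j}\quad(j=1,2),\qquad\beta=\beta^{(1)} .
\]
They satisfy $\|\beta^{(j)}\|\le\|q_1\cdots q_j\psi\|$.

Next we expand the Hamiltonian. Put $W=w*|u|^2$, $h=S+W$, $w_{ij}=w(x_i-x_j)$ and $Z_{ij}=w_{ij}-W_i-W_j+\la W\ra_u$. Then
\begin{equation}\label{eq:HZ}
H=\sum_jh_j-\frac N2\la W\ra_u+\frac1{N-1}\sum_{i<j}Z_{ij}.
\end{equation}
By its definition and \eqref{eq:hardy}, $Z=Z_{12}$ satisfies
\begin{equation}\label{eq:Z}
p_1Zp_1=p_2Zp_2=0,\qquad\|Zp_1p_2\|\lesssim\kappa,\qquad\|Zp_1\|=\|Zp_2\|\lesssim m .
\end{equation}

\begin{lemma}\label{lm:coerc}
Let $\psi$ be symmetric and normalized, and let $\delta=\|\one(\cN>N/m^2)\psi\|^2$. For $\psi\in H^{1/2}$ and $\psi\in H^1$, respectively,
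\begin{align}
\la\cK\ra&\lesssim|\la H\ra-N\cE(u)|+mN\|\beta\|+m\la\cN+1\ra+N\delta/\alpha,\label{eq:K1}\\
\|\cK\psi\|&\lesssim\|(H-N\cE(u))\psi\|+m\sqrt N\la\cN+1\ra^{1/2}+N\sqrt\delta/\alpha .\label{eq:K2}
\end{align}
Moreover, $\|(H-N\cE(u))u^{\otimes N}\|\lesssim m\sqrt N$. If $\lambda<\lambda_c$ and $N$ is large, the last term of \eqref{eq:K1} can be omitted.
\end{lemma}

\begin{proof}
By \eqref{eq:HZ}, $H-N\cE(u)=\cK+\cV+\cA+\cR$, where
\begin{gather*}
\cV=\frac1{N-1}\sum_{i<j}q_iq_jw_{ij}q_iq_j,\qquad\cA=\sum_j(q_jh_jp_j+p_jh_jq_j),\\
\cR=-\la h\ra_u\,\cN+\sum_jq_jW_jq_j+\frac1{N-1}\sum_{i<j}(Z_{ij}-q_iq_jw_{ij}q_iq_j).
\end{gather*}
The operator $Z-q_1q_2w_{12}q_1q_2$ has norm $\lesssim m$. Insert $(p_1+q_1)(p_2+q_2)$ on both of its sides. By \eqref{eq:Z}, every nonzero term contains at least two factors $q$. Hence \eqref{eq:count} gives $\|\Pi_{l'}\cR\Pi_l\|\lesssim m(l+1)$, and these blocks vanish for $|l-l'|>2$. Similarly, $\cA$ changes $\cN$ by $\pm1$, and $\|hu\|\lesssim m$ gives $\|\Pi_{l+1}\cA\Pi_l\|\lesssim m\sqrt{N(l+1)}$. Thus
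\begin{gather*}
|\la\cR\ra|\lesssim m\la\cN+1\ra,\qquad|\la\cA\ra|=2N|\re\la hu,\beta\ra|\lesssim mN\|\beta\|,\\
\|\cA\psi\|+\|\cR\psi\|\lesssim m\sqrt N\la\cN+1\ra^{1/2}.
\end{gather*}
This proves the claim on $u^{\otimes N}$, which is annihilated by $\cK$ and $\cV$.

Both $\cK$ and $\cV$ commute with each $q_j$. If exactly the particles in a set $X$ of size $l$ are excited in $\phi$, then \eqref{eq:hardy} gives
\[
\|\cV\phi\|^2\le\frac{\lambda^2l^2}{2N^2}\sum_{i<j\in X}4\la S_iS_j\ra_\phi\le\frac{\lambda^2l^2}{N^2}\|\cK\phi\|^2 .
\]
On the subspace $\cN\le N/m^2$ we therefore have $\cV^2\le\cK^2/4$, and hence $|\cV|\le\cK/2$. On its complement we use $\|\cV\|\le|\lambda|N/\alpha$. This proves \eqref{eq:K1} and \eqref{eq:K2}.

If $\lambda<\lambda_c$, then $lG_l\to\lambda_c$ provides $\eps_0>0$ such that $\lambda/N\le(1-\eps_0)G_l$ for all $2\le l\le N$ and large $N$. In this case $\cK+\cV\ge\eps_0\cK$ on the whole space.
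\end{proof}

\section{Growth of the number of excitations and proof of Theorem \ref{thm:energy}}\label{sec:number}

From now on $u=u_t$ solves \eqref{eq:u}, so the objects of Section \ref{sec:exc} depend on $t$. We choose one $m$ for the whole interval $[0,T]$.

\begin{proposition}\label{prop:exp}
There is $c_1=c_1(\lambda)$ such that, with $\tau_t=\exp(-c_1\int_0^t\kappa_{t'}dt')$ and $L=N/m^2$,
\[
\big\la e^{\tau_t\min(\cN_t,L)}\big\ra_{e^{-itH}\psi}\le e^2\big\la e^{\cN_0}\big\ra_\psi
\]
for all symmetric $\psi$, all $\alpha>0$ and all $t\in[0,T]$.
\end{proposition}

\begin{proof}
By density we may assume $\psi\in H^1$. Since $i\partial_tp=[h,p]$, formula \eqref{eq:HZ} gives
$\frac d{dt}\la f(\cN)\ra=\frac N2\la i[Z,f(\cN)]\ra$ for every function $f$. By \eqref{eq:Z}, the only blocks of $Z$ that increase $\cN$ are $q_1q_2Zp_1p_2$, $q_1q_2Zq_1p_2$ and $q_1q_2Zp_1q_2$. With $a_l=\|\Pi_le^{-itH}\psi\|$, the bounds \eqref{eq:count} and \eqref{eq:Z} yield
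\begin{equation}\label{eq:comm}
\Big|\frac d{dt}\la f(\cN)\ra\Big|\lesssim\sum_l(l+2)a_l\Big(\kappa\,|f(l+2)-f(l)|\,a_{l+2}+m\sqrt{l/N}\,|f(l+1)-f(l)|\,a_{l+1}\Big).
\end{equation}
Take $f(l)=e^{\tau\min(l,L)}$ with $0<\tau\le1$. Only $l<L$ contribute. For these $l$ we have $m\sqrt{l/N}\le1\le\kappa$, and both increments of $f$ are $\lesssim\tau f(l)$. Since $(\min(l,L)+2)f(l)$ is nondecreasing, we obtain, now with $\tau=\tau_t$,
\[
\frac d{dt}\la f(\cN)\ra\le\dot\tau\la\min(\cN,L)f(\cN)\ra+c_1\kappa\tau\big\la(\min(\cN,L)+2)f(\cN)\big\ra=-2\dot\tau\la f(\cN)\ra .
\]
The claim follows because $-\int_0^t\dot\tau\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
For large $\mu$, let $u_0$ be the normalization of $\one(S\le\mu)\ph$. Then $d_\mu=\|u_0-\ph\|_{H^{1/2}}\to0$ as $\mu\to\infty$, and
\[
\|q_0\ph\|^2=\|\one(S>\mu)\ph\|^2\le d_\mu^2/\mu,\qquad\|u_0\|_{H^1}^2\le C\mu .
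\]
Here $q_0$ is the projection $q$ at time zero. Constants in this proof are independent of $\mu$, $N$ and $t\in[0,T]$.

For large $\mu$ and $N$, Proposition \ref{prop:stab} applies. It gives $\kappa_t\le C$, hence $\tau_t\ge\tau$ for a constant $\tau>0$, and it allows the choice $m^2=C_1\mu$. Initially,
\[
\la e^{\cN_0}\ra=\big(1+(e-1)\|q_0\ph\|^2\big)^N\le e^{2Nd_\mu^2/\mu}.
\]
Proposition \ref{prop:exp}, with the inequalities of Markov and Jensen, gives for the state $\psi_{N,t}$
\[
\delta\le e^2\exp\Big(-\frac N\mu\Big(\frac\tau{C_1}-2d_\mu^2\Big)\Big),\qquad\frac{\la\cN\ra}N\le\frac2{\tau N}+\frac{2d_\mu^2}{\tau\mu}+\delta .
\]
Fix $\mu$ so large that $2d_\mu^2<\tau/C_1$. Then $\delta$ is exponentially small in $N$, and \eqref{eq:subexp} implies $\delta/\alpha_N\to0$. (For $\lambda<\lambda_c$ the latter is not needed.) Moreover,
\[
\limsup_{N\to\infty}\ \sup_t\ m\big(\la\cN\ra/N\big)^{1/2}\le Cd_\mu .
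\]
Conservation of energy gives $|N^{-1}\la H\ra-\cE(u_t)|=|\cE(\ph)-\cE(u_0)|\le Cd_\mu$. Since $\|\beta\|^2\le\la\cN\ra/N\le1$, we conclude from \eqref{eq:K1} that $\limsup_N\sup_tA_1^2\le Cd_\mu$.

By \eqref{eq:blocks}, $\limsup_N\sup_t\|\gamma^{(k)}_{N,t}-p^{\otimes k}\|_{\en}\le Cd_\mu^{1/2}$. Also $\limsup_N\sup_t\|u_t-\ph_t\|_{H^{1/2}}\le Cd_\mu$, by Proposition \ref{prop:stab}. Letting $\mu\to\infty$ proves the theorem.
\end{proof}

\section{Rate of convergence in energy}\label{sec:rate}

We work under the assumptions of Theorem \ref{thm:rate}, with $u_0=\ph$ and $\psi=\psi_{N,t}$. In this section $C$ denotes numbers bounded by a power of $2\|\ph\|_{H^1}e^I$ whose exponent depends only on $\lambda$ and $k$. We take $b$ so large that $D$ dominates the finitely many such numbers that occur.

The assumption on $\alpha$ implies $N\ge D\log D$, so that $N^{-1}+\alpha\le2/D$. Since $T\le I$, Proposition \ref{prop:stab} applies and gives
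\begin{equation}\label{eq:close}
\|u_t-\ph_t\|_{H^{1/2}}\le C(N^{-1}+\alpha),\qquad m\le C,\qquad\int_0^T\kappa_t\,dt\le4I .
\end{equation}
Proposition \ref{prop:exp} yields $\delta\le e^2e^{-N/C}$ and $\la\cN^4\ra\le C$. As $\alpha\ge e^{-N/D}$, we get $N\sqrt\delta/\alpha\le C$. The quantity $\la H\ra-N\cE(u_t)$ vanishes for all $t$, and $\|(H-N\cE(u_t))\psi\|$ is constant in time. Lemma \ref{lm:coerc} therefore gives
\begin{equation}\label{eq:apriori}
\la\cK\ra\le C+CN\|\beta\|,\qquad\|\cK\psi\|\le C\sqrt N .
\end{equation}
Using \eqref{eq:count} and $\la\cK\cN^2\ra\le\|\cK\psi\|\|\cN^2\psi\|$, we find
\begin{equation}\label{eq:q}
\|q_1\psi\|+\|S_1^{1/2}S_2^{1/2}q_1q_2\psi\|\le CN^{-1/2},\qquad\|q_1q_2\psi\|\le CN^{-1},\qquad A_3\le CN^{-5/4}.
\end{equation}
The remaining ingredient is the following.

\begin{proposition}\label{prop:beta}
On $[0,T]$ we have $\la\cK\ra\le C$ and $\|S_1^{1/2}\beta^{(j)}\|\le C/N$ for $j=1,2$.
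\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Proposition \ref{prop:beta} gives $A_1^2\le C/N$. By \eqref{eq:blocks} and \eqref{eq:q}, every block of $\gamma^{(k)}-p^{\otimes k}$ has energy norm at most $C/N$, except possibly $Q_X\gamma^{(k)}Q_\emptyset$ with $|X|=j\in\{1,2\}$, and its adjoint. By symmetry take $X=\{1,\dots,j\}$. This block has the form $|\tilde\beta\otimes u^{\otimes(k-j)}\ra\la u^{\otimes k}|$, where
\[
\la f,\beta^{(j)}-\tilde\beta\ra=\big\la(1-p_{j+1}\cdots p_k)\psi,\ |u^{\otimes j}\ra\la f|\,q_1\cdots q_j\psi\big\ra .
\]
Hence $\|S_1^{1/2}(\beta^{(j)}-\tilde\beta)\|\le\sqrt k\,\|q_1\psi\|A_j\le C/N$, and this block is bounded by $C/N$ as well. Together with \eqref{eq:close}, this proves \eqref{eq:rate}.

For \eqref{eq:var}, write $K-N\kappa=\cK-\kappa\cN+\sum_j(q_jS_jp_j+p_jS_jq_j)$. The last sum obeys the same bound as $\cA$. Thus $\|(K-N\kappa)\psi\|\le C\sqrt N$ by \eqref{eq:apriori}, and we conclude with \eqref{eq:close}.
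\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:beta}]
For $f\in L^2(\bR^3)$, let $B=|u\ra\la qf|$ act on the first particle, so that $\la f,\beta\ra=\la B\ra$. By \eqref{eq:HZ}, $i\partial_t\gamma^{(1)}=[h,\gamma^{(1)}]+\tr_2[Z,\gamma^{(2)}]$. Therefore
\begin{equation}\label{eq:beta}
i\partial_t\beta=S\beta+W\beta+F,\qquad\la f,F\ra=\la[B,Z]\ra,\qquad\beta|_{t=0}=0 .
\end{equation}
Since $B=p_1Bq_1$, \eqref{eq:Z} gives
\[
[B,Z]=(Bp_2Zp_1q_2+Bq_2Zp_1p_2)+Bp_2Zq_1q_2+q_2BZ(1-p_1p_2)-q_1Zp_1B .
\]
Split $F=F_1+F_2+F_3+F_4$ accordingly. Define $\beta'$ by $q_1p_2\gamma^{(2)}u^{\otimes2}=\beta'\otimes u$. Then $\la f,\beta-\beta'\ra=\la q_2\psi,Bq_1\psi\ra$, so that $\|\beta-\beta'\|\le\|q_1\psi\|^2\le C/N$. Only the part $w_{12}$ of $Z$ contributes to $F_1$, and we find
\[
F_1=2q\big[\big(w*\re(\bar u\beta')\big)u\big],\qquad\la f,F_2\ra=\la qf\otimes u,Z\beta^{(2)}\ra .
\]

\emph{Step 1: the $L^2$ bound.} The kernel $u(x)w(x-y)u(y)$ has $L^2$ norm $\lesssim\kappa$, by \eqref{eq:hardy}. Hence $\|F_1\|\lesssim\kappa\|\beta'\|$. By \eqref{eq:hardy} and \eqref{eq:Z},
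\begin{gather*}
\|F_2\|\le C\|q_1q_2\psi\|,\qquad\|F_4\|\le C\|q_1\psi\|^2,\\
\|F_3\|\le C\|q_2\psi\|\big(\|q_1\psi\|+\|S_1^{1/2}S_2^{1/2}q_1q_2\psi\|\big).
\end{gather*}
These three terms are at most $C/N$, by \eqref{eq:q}. Thus $\|W\beta+F\|\lesssim\kappa\|\beta\|+C/N$. Gronwall's lemma and \eqref{eq:close} give $\|\beta\|\le C/N$. By \eqref{eq:apriori}, $\la\cK\ra\le C$, and so $A_1\le CN^{-1/2}$.

\emph{Step 2: the bound on $\beta^{(2)}$.} For normalized $g\in L^2(\bR^6)$, the number $\la g,S_1^{1/2}\beta^{(2)}\ra$ is the expectation of $|u^{\otimes2}\ra\la g|S_1^{1/2}q_1q_2$. This operator lowers $\cN$ by two. Hence, by \eqref{eq:count},
\[
\|S_1^{1/2}\beta^{(2)}\|\le\sum_{l\ge2}\|\Pi_{l-2}\psi\|\frac{\sqrt l}N\|\cK^{1/2}\Pi_l\psi\|\le\frac1N\la\cN+2\ra^{1/2}\la\cK\ra^{1/2}\le\frac CN .
\]

\emph{Step 3: the $H^{1/2}$ bound.} By \eqref{eq:tri}, multiplication by $W$ has norm $\lesssim\kappa$ on $H^{1/2}$. Hence \eqref{eq:op} holds for $Z$ in place of $v$, with a constant $C$. The projection $q$ has norm at most $C$ on $H^{\pm1/2}$; in particular $\|BS_1^{-1/2}\|\le C\|f\|_{H^{-1/2}}$. We use \eqref{eq:tri} for $F_1$, the second operator in \eqref{eq:op} for $F_2$, the first one for $F_3$, and \eqref{eq:Z} for $F_4$:
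\begin{gather*}
\|F_1\|_{H^{1/2}}\le C\|\beta'\|,\qquad\|F_2\|_{H^{1/2}}\le C\|S_1^{1/2}\beta^{(2)}\|,\qquad\|F_4\|_{H^{1/2}}\le C\|q_1\psi\|A_1,\\
\|F_3\|_{H^{1/2}}\le CA_1\|S_1^{1/2}S_2^{1/2}(1-p_1p_2)\psi\|\le CA_1(A_1+N^{-1/2}).
\end{gather*}
Thus $\|F\|_{H^{1/2}}\le C/N$. Applying Gronwall's lemma to \eqref{eq:beta} in $H^{1/2}$ completes the proof.
\end{proof}

We now show that the rate is attained.

\begin{proposition}\label{prop:sharp}
In Theorem \ref{thm:rate}, suppose that $\lambda\ne0$ and that $\ph$ has unbounded support. There are $c,t_0>0$, independent of $N$ and $\alpha$, such that
\[
\tr\big|\gamma^{(1)}_{N,t}-|\ph_t\ra\la\ph_t|\big|\ge ct\,(N^{-1}+\alpha)\qquad\text{for }0\le t\le t_0 .
\]
\end{proposition}

\begin{proof}
From \eqref{eq:comm} with $f(l)=l^2$ we get $\la\cN^2\ra\le Ct$. Each source term in Step 1 contains a factor $\|q_1\psi\|$ or $\|q_1q_2\psi\|$, and therefore gains a factor $\sqrt t$. Thus $\|\beta\|\le Ct^{3/2}/N$.

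Put $\eps_1=N^{-1}+\alpha$ and $U_t=((\alpha v_0+N^{-1})v_\alpha)*|\ph_t|^2$, so that $(w+\lambda v_0)*|\ph_t|^2=\lambda U_t$. By Proposition \ref{prop:stab}, Lemma \ref{lm:tri} and Hardy's inequality,
\[
\|u_t-\ph_t\|_{H^{1/2}}\le Ct\eps_1,\qquad\|U_0\ph\|_{H^{1/2}}\le C\eps_1,\qquad\|U_t\ph_t-U_0\ph\|\le C\eps_1\|\ph_t-\ph\|_{H^1}.
\]
Duhamel's formula gives $\ph_t-u_t=i\lambda tU_0\ph+o(t)\eps_1$ in $L^2$, uniformly in $N$ and $\alpha$. Hence
\[
\|q\ph_t\|=|\lambda|t\,\big\|(U_0-\la U_0\ra_\ph)\ph\big\|+o(t)\eps_1 .
\]
On each ball, $U_0/\eps_1$ has a positive lower bound independent of $N$ and $\alpha\le1$. On the other hand $U_0/\eps_1\le(v_0^2+v_0)*|\ph|^2$, which vanishes at infinity by Hardy's inequality and density. Since $\ph$ has unbounded support, $\|(U_0-\la U_0\ra_\ph)\ph\|\ge c\eps_1$. Finally, the trace norm in question is at least
\[
\big\|q(\gamma^{(1)}_{N,t}-|\ph_t\ra\la\ph_t|)u_t\big\|\ge|\la\ph_t,u_t\ra|\,\|q\ph_t\|-\|\beta\| .\qedhere
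\]
\end{proof}

\section{Divergence of the kinetic energy for small cutoffs}\label{sec:fail}

Let $\lambda>\lambda_c$. In this section $K$, $V_\alpha$, $H$ and $K^0=\sum_j|\nabla_j|$ may act on any number of particles, but the coupling is always $G=\lambda/N$.

We first select the cluster. Kato's inequality and product trial states give $4/\pi\le(n-1)G_n\le\lambda_c$. Call $N$ \emph{admissible} if $|N-\lambda/G_n|\ge1/2$ for all $n\ge2$. Each $n$ excludes at most one integer, and integers up to $M$ can only be excluded by $n\le1+(M+1)\lambda_c/\lambda$. Since $\lambda>\lambda_c$, infinitely many $N$ are admissible. For large admissible $N$, the smallest $n$ with $\lambda/G_n>N$ satisfies
\begin{equation}\label{eq:n}
6\le n\le N,\qquad G\ge\Big(1+\frac1{2N}\Big)G_n,\qquad G\le\Big(1-\frac1{2N}\Big)G_l\quad(2\le l<n).
\end{equation}
In the propositions and lemmas below, $N$ is admissible and sufficiently large, $n$ is as in \eqref{eq:n}, and $0<\alpha\le e^{-N}$. We write $P=-i\sum_{j\le n}\nabla_j$ for the total momentum of the cluster, and
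\[
\ell_1(\alpha)=\tfrac18\log(1/\alpha),\qquad\ell_\sigma(\alpha)=\alpha^{1-\sigma}\quad(1<\sigma\le2).
\]

The first ingredient says that the cluster reaches negative energies at length scales polynomial in $N$.

\begin{proposition}\label{prop:neg}
There is a symmetric $\Psi_1\in H^1(\bR^{3n})$ in the range of $\one(|P|\le1)$ such that
\[
\|\Psi_1\|\le1,\qquad\|\nabla\Psi_1\|+\||x|\Psi_1\|\le N^{15},\qquad\|\one(H\le-2N^{12})\Psi_1\|\ge2N^{-2}.
\]
\end{proposition}

The second says that almost stationary states of negative energy must feel the cutoff.

\begin{proposition}\label{prop:virial}
Let $\Phi\in H^1(\bR^{3n})$ be normalized and in the range of $\one(|P|\le1)$. If $\|(H+E)\Phi\|\le N^3$ for some $E\ge N^{12}$, then $\la K^\sigma\ra_\Phi\ge\ell_\sigma(\alpha)$ for $1\le\sigma\le2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Fix $T>0$ and define
\[
\tn\Psi^2=\int_0^T\|K^{\sigma/2}e^{-itH}\Psi\|^2dt,\qquad M_N=\sup_{\|f\|_{H^s}\le1}\tn{f^{\otimes N}} .
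\]
For fixed $N$ and $\alpha$, the norm $\tn\cdot$ is continuous on $H^1$. In the first two steps we show that, for large admissible $N$,
\begin{equation}\label{eq:MN}
M_N^2\ge N^{-C_sN}\ell_\sigma(\alpha),
\end{equation}
where $C_s$ depends only on $s$.

\emph{Step 1: the isolated cluster.} Let $\Psi_0=\one(-\Delta+|x|^2\le N^{34})\Psi_1$ and $\Psi_2=\one(|P|\le1)\Psi_0$. Then $\|\Psi_2-\Psi_1\|\le\|\Psi_0-\Psi_1\|\le N^{-2}$, and so $\|\one(H\le-2N^{12})\Psi_2\|\ge N^{-2}$. Since $P$ commutes with $H$ and $K$, we have $\tn{\Psi_2}\le\tn{\Psi_0}$.

Choose a real $\vartheta\in C_c^\infty(0,T)$ such that $g(E)=\int\vartheta(t)e^{-itE}dt$ has $L^2$ norm one, and put $\Phi_E=g(H+E)\Psi_2$. As $|g|$ is even, the spectral theorem and Plancherel's theorem give
\[
\int_{N^{12}}^\infty\|\Phi_E\|^2dE\ge\frac1{2N^4},\qquad\int_\bR\Big(\|(H+E)\Phi_E\|^2+\frac{\|K^{\sigma/2}\Phi_E\|^2}{\tn{\Psi_0}^2}\Big)dE\le C_T .
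\]
Hence there is $E\ge N^{12}$ with $\Phi_E\ne0$ at which the last integrand is at most $3C_TN^4\|\Phi_E\|^2$. Proposition \ref{prop:virial} applies to $\Phi_E/\|\Phi_E\|$ and gives
\begin{equation}\label{eq:cluster}
\ell_\sigma(\alpha)\le3C_TN^4\tn{\Psi_0}^2 .
\end{equation}

\emph{Step 2: the other particles.} Let $e_0$ be the normalized Gaussian and $\Xi=\Psi_0\otimes e_0^{\otimes(N-n)}$. Let $\cT_a$ translate the last $N-n$ particles by $a\in\bR^3$, and let $\mathsf P$ be the projection onto symmetric functions.

As $|a|\to\infty$, the operator $\cT_{-a}e^{-itH}\cT_a$ converges strongly to the product of the evolutions of the two groups, because $v_\alpha$ is bounded and vanishes at infinity. For a permutation $\pi$ that mixes the groups, $\cT_{-a}\pi\cT_a$ tends weakly to zero. Therefore
\[
\cT_{-a}e^{-itH}\mathsf P\cT_a\Xi\rightharpoonup\binom Nn^{-1}\big(e^{-itH}\Psi_0\big)\otimes\big(e^{-itH}e_0^{\otimes(N-n)}\big).
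\]
Weak lower semicontinuity and Fatou's lemma give $\tn{\Psi_0}\le2^N\sup_a\tn{\mathsf P\cT_a\Xi}$.

Expand $\Psi_0$ in products of Hermite functions. At most $N^{102}$ one-particle Hermite functions occur, and their $H^s$ norms are at most $N^{18s}$ for large $N$. Translations do not change these norms. Thus $\mathsf P\cT_a\Xi$ is a combination, with coefficients of modulus at most one, of at most $N^{102N}$ vectors
\[
\mathsf P(f_1\otimes\dots\otimes f_N)=\frac1{2^NN!}\sum_{\epsilon\in\{\pm1\}^N}\epsilon_1\cdots\epsilon_N\Big(\sum_j\epsilon_jf_j\Big)^{\otimes N},\qquad\|f_j\|_{H^s}\le N^{18s}.
\]
It follows that $\tn{\Psi_0}\le2^NN^{(103+18s)N}M_N$. With \eqref{eq:cluster}, this proves \eqref{eq:MN}.

\emph{Step 3: generic data.} In the complete metric space $\Sigma=\{\ph\in H^s:\|\ph\|=1\}$, consider the closed sets
\[
\Sigma_j=\Big\{\ph\in\Sigma:\ \int_0^{1/j}\la(K/N)^\sigma\ra_{\psi_{N,t}}\,dt\le j\ \text{ for all }N\ge2\Big\}.
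\]
The conclusion of the theorem holds outside $\bigcup_j\Sigma_j$. By Baire's theorem it suffices to show that each $\Sigma_j$ has empty interior.

Suppose that $\ph$ is an interior point of $\Sigma_j$, and take $T=1/j$. There is $\rho\in(0,1)$ such that the normalization of $\ph+\rho f$ lies in $\Sigma_j$ whenever $\|f\|_{H^s}\le1$. Hence $\tn{(\ph+\rho f)^{\otimes N}}\le2^NN\sqrt j$. The identity
\[
f^{\otimes N}=\rho^{-N}\int_0^{2\pi}e^{-iN\theta}(\ph+\rho e^{i\theta}f)^{\otimes N}\frac{d\theta}{2\pi}
\]
then gives $M_N\le(2/\rho)^NN\sqrt j$. However, if the constant $C(s,\sigma)$ in the theorem is large enough, \eqref{eq:MN} gives $M_N\ge N^N$ for all large admissible $N$. This is a contradiction.
\end{proof}

\subsection{Localization estimates for the cluster}

Decompose $x=y+z\in Y\oplus Y^\perp$, where $Y=\{x\in\bR^{3n}:\sum_jx_j=0\}$, and put
\[
r(x)=|y|=\Big(\frac1n\sum_{i<j}|x_i-x_j|^2\Big)^{1/2}.
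\]
The operators $K^\rel=\sum_j|-i\nabla_j-P/n|$ and $H^\rel=K^\rel-GV_0$ act only on $y$. Let $(U_\theta\Phi)(y+z)=e^{d\theta/2}\Phi(e^\theta y+z)$, with $d=3n-3$, be the unitary dilation of $Y$. Then
\begin{equation}\label{eq:scale}
H^\rel U_\theta=e^\theta U_\theta H^\rel,\qquad|K-K^\rel|\le n+|P| .
\end{equation}
From \eqref{eq:hardy} we obtain, for $1\le\sigma\le2$,
\begin{equation}\label{eq:V}
\sum_{i<j}|x_i-x_j|^{-2}\le2(K^0)^2,\qquad\|GV_0\Phi\|\le\lambda\|K\Phi\|,\qquad0\le G(V_0-V_\alpha)\lesssim\alpha^{\sigma-1}K^\sigma .
\end{equation}
The last bound is immediate for $\sigma=1$ and $\sigma=2$. The general case follows by splitting a vector into its parts with $K\le1/\alpha$ and $K>1/\alpha$.

In the following integrals, $x'$ denotes $x$ with $x_j$ replaced by $x_j+a$, where $a\in\bR^3$. By \cite[Theorem 7.12]{LL},
\begin{equation}\label{eq:form}
\la K^0\ra_\Phi=\frac1{2\pi^2}\sum_j\iint\frac{|\Phi(x)-\Phi(x')|^2}{|a|^4}\,dx\,da .
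\end{equation}
For real $\omega$, expanding the square gives the localization formula (compare \cite{LY2})
\begin{equation}\label{eq:ims}
\la K^0\ra_{\omega\Phi}\le\re\la\omega^2\Phi,K^0\Phi\ra+\frac1{2\pi^2}\sum_j\iint\frac{|\omega(x)-\omega(x')|^2}{|a|^4}|\Phi(x)\Phi(x')|\,dx\,da .
\end{equation}
The errors will be estimated by
\begin{equation}\label{eq:err}
\sum_j\iint\frac{|F(x)F(x')|}{|a|^2\sqrt{r(x)r(x')}}\,dx\,da\lesssim n\|F\|^2 .
\end{equation}
This holds because $|a|^{-2}$ is the kernel of $2\pi^2|\nabla_j|^{-1}$, while $r^{-1}\le\sqrt2|x_i-x_j|^{-1}\lesssim|\nabla_j|$ for $i\ne j$.

The next lemma uses the stability of all smaller clusters: the only possible collapse is that of all $n$ particles together.

\begin{lemma}\label{lm:ell}
There is $C=C(\lambda)$ such that $K^0-GV_0\ge\frac1{2N}K^0-CN^6r^{-1}$.
\end{lemma}

\begin{proof}
We use a partition of unity of Ruelle--Simon type. For a nonempty proper subset $X\subset\{1,\dots,n\}$ and a coordinate direction $\nu\in\{1,2,3\}$, put
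\[
\tilde J_{X,\nu}(x)=\Big(\frac{n^2}{r}\min_{i\in X,\,j\notin X}(x_j^\nu-x_i^\nu)-1\Big)_+ .
\]
At each point at most $3n$ of these functions are nonzero. Some pair of particles is at distance at least $r\sqrt{2/n}$. So, in some direction, two consecutive coordinates differ by at least $\sqrt{2/3}\,rn^{-3/2}\ge2r/n^2$. Thus the vector $\tilde J$ has length at least one, and we set $J=\tilde J/|\tilde J|$. Each component of $\tilde J$ is a $\sqrt2n^2$-Lipschitz function of $y/|y|$. Therefore
\[
|J(x)-J(x')|^2\le|\tilde J(x)-\tilde J(x')|^2\le12n^5\Big|\frac y{|y|}-\frac{y'}{|y'|}\Big|^2\le\frac{12n^5|a|^2}{r(x)r(x')} .
\]
By \eqref{eq:ims}, and \eqref{eq:err} with $F=r^{-1/2}\Phi$,
\[
\sum_{X,\nu}\la K^0\ra_{J_{X,\nu}\Phi}\le\la K^0\ra_\Phi+Cn^6\la r^{-1}\ra_\Phi .
\]
On the support of $J_{X,\nu}$, the part of $GV_0$ that couples $X$ to its complement is at most $Gn^4/r$. The rest of $GV_0$ is bounded by $(1-\frac1{2N})K^0$, by \eqref{eq:n}. Summing over $X$ and $\nu$ proves the lemma.
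\end{proof}

We will also localize in kinetic energy.

\begin{lemma}\label{lm:kernel}
Let $\alpha\ge0$, and let $\Omega$ be $K$ or $K^0$, viewed as a function of the momenta. Let $V^\Theta$ be obtained by multiplying the momentum space kernel of $V_\alpha$ by a function $\Theta$ with
\[
|\Theta(\xi,\xi')|\le\Big|\log\frac{\Omega(\xi)}{\Omega(\xi')}\Big|+\Big|\log\frac{\Omega(\xi)}{\Omega(\xi')}\Big|^2 .
\]
Then $|\la\Phi,V^\Theta\Phi'\ra|\lesssim\|\Omega^{1/2}\Phi\|\,\|\Omega^{1/2}\Phi'\|$.
\end{lemma}

\begin{proof}
Since $t+t^2\lesssim\sinh(t/2)$ for $t\ge0$, we have $|\Theta|\lesssim|\Omega(\xi)-\Omega(\xi')|(\Omega(\xi)\Omega(\xi'))^{-1/2}$. A transfer of momentum $\eta$ between two particles changes $\Omega$ by at most $2|\eta|$. By \eqref{eq:fourier}, the kernel of $V^\Theta$ is thus dominated by a multiple of that of $\Omega^{-1/2}\sum_{i<j}|x_i-x_j|^{-2}\,\Omega^{-1/2}$. This operator is at most $2\Omega$, by \eqref{eq:V}.
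\end{proof}

\subsection{Construction of a state with negative energy}

\begin{proof}[Proof of Proposition \ref{prop:neg}]
By \eqref{eq:n} there is a nonzero $\Psi\in H^{1/2}$ with $\la GV_0\ra_\Psi\ge(1+\frac1{4N})\la K^0\ra_\Psi$. We may take $\Psi$ symmetric. Indeed, replacing it by the square root of the symmetrization of $|\Psi|^2$ preserves $\la V_0\ra$ and, by \eqref{eq:form}, does not increase $\la K^0\ra$.

We first localize the kinetic energy. Fix a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$. Let $\chi_t=\Lambda^{-1/2}\chi((\log K^0-t)/\Lambda)$, so that $\int\chi_t^2\,dt=1$. Then
\[
0\le1-\int\chi_t(\xi)\chi_t(\xi')\,dt=\frac12\int|\chi_t(\xi)-\chi_t(\xi')|^2dt\lesssim\Lambda^{-2}\Big|\log\frac{K^0(\xi)}{K^0(\xi')}\Big|^2 .
\]
By Lemma \ref{lm:kernel},
\[
\int\la GV_0\ra_{\chi_t\Psi}\,dt\ge\la GV_0\ra_\Psi-\frac C{N\Lambda^2}\la K^0\ra_\Psi .
\]
If $\Lambda$ is large, depending only on $\lambda$, there is therefore $t$ with $\la GV_0\ra_{\chi_t\Psi}>(1+\frac1{8N})\la K^0\ra_{\chi_t\Psi}$. We dilate and normalize $\chi_t\Psi$ so that $1\le K^0\le e^{2\Lambda}$ on its Fourier support. Calling the result $\Psi$ again, we have
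\[
\|\Psi\|=1,\qquad\|\nabla\Psi\|\lesssim1,\qquad\la K^0-GV_0\ra_\Psi\le-\frac1{8N}.
\]

Next we localize the size of the cluster. Take fixed smooth functions $\zeta_1,\zeta_2$ of $r/N^8$ with $\zeta_1^2+\zeta_2^2=1$, such that $\zeta_1=1$ for $r\le N^8$ and $\zeta_1=0$ for $r\ge2N^8$. The errors in \eqref{eq:ims} are $\lesssim n\int\min(1,|a|^2N^{-16})|a|^{-4}da\lesssim N^{-7}$. By Lemma \ref{lm:ell}, $\la K^0-GV_0\ra_{\zeta_2\Psi}\ge-CN^{-2}$. Hence $\la K^0-GV_0\ra_{\zeta_1\Psi}\le-1/(10N)$.

To remove the center of mass, put $\Psi_*(y)=\|(\zeta_1\Psi)(y+\cdot)\|_{L^2(Y^\perp)}$. The form of $K^\rel$ is given by \eqref{eq:form} with each shift replaced by its projection onto $Y$. So the triangle inequality in $L^2(Y^\perp)$ gives $\la K^\rel\ra_{\Psi_*}\le\la K^0\ra_{\zeta_1\Psi}$. Thus $\Psi_*$ is symmetric, is supported in $r\le2N^8$, and satisfies
\[
\|\Psi_*\|\le1,\qquad\|\nabla\Psi_*\|\lesssim1,\qquad\la H^\rel\ra_{\Psi_*}\le-\frac1{10N}.
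\]

Fix a normalized Schwartz function $\phi$ on $\bR^3$ with Fourier support in the unit ball, and define
\[
\Psi_1(x)=(U_\theta\Psi_*)(y)\;n^{-3/4}\phi\Big(\frac1n\sum_jx_j\Big),\qquad e^\theta=N^{14}.
\]
Then $\|\Psi_1\|\le1$, $|P|\le1$ on $\Psi_1$, $\|\nabla\Psi_1\|\lesssim N^{14}$ and $\||x|\Psi_1\|\lesssim\sqrt N$. By \eqref{eq:scale}, \eqref{eq:V} and $\alpha\le e^{-N}$,
\[
\|H\Psi_1\|\lesssim\|K\Psi_1\|\lesssim N^{29/2},\qquad\la H\ra_{\Psi_1}\le-\frac{N^{13}}{10}+n+1+C\alpha N^{29}\le-\frac{N^{13}}{12}.
\]
On the other hand, with $\Pi=\one(H\le-2N^{12})$ we have $\la H\ra_{\Psi_1}\ge-2N^{12}-\|H\Psi_1\|\|\Pi\Psi_1\|$. Therefore $\|\Pi\Psi_1\|\ge cN^{-3/2}\ge2N^{-2}$.
\end{proof}

\subsection{The virial argument}

\begin{proof}[Proof of Proposition \ref{prop:virial}]
Put $\theta=N^{-8}$ and $U=U_\theta$.

\emph{Step 1: $\Phi$ is almost invariant under $U$.} Let $\omega$ be $\omega_1=\min(1,\sqrt r)$ or $\omega_2=\sqrt re^{-r}$. Both are bounded by $\min(1,\sqrt r)$ and are $1$-Lipschitz functions of $\sqrt r$. Hence $|\omega(x)-\omega(x')|^2\le|a|^2(r(x)r(x'))^{-1/2}$. By \eqref{eq:ims}, \eqref{eq:err} and $0\le K-K^0\le n$,
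\[
\la K^0-GV_\alpha+E\ra_{\omega\Phi}\lesssim N^3 .
\]
Since $V_\alpha\le V_0$ and $\omega^2\le r$, Lemma \ref{lm:ell} gives $\frac1{2N}\la K^0\ra_{\omega\Phi}+E\|\omega\Phi\|^2\lesssim N^6$. In particular,
\begin{equation}\label{eq:weights}
\|(1-e^{-r})\Phi\|^2\le\|\omega_1\Phi\|^2\lesssim N^{-6},\qquad\la K^0\ra_{\omega_2\Phi}\lesssim N^7 .
\end{equation}

We claim that, uniformly in the dimension,
\begin{equation}\label{eq:dil}
\|(U-1)F\|^2\lesssim\theta\,\big\la|\nabla_y|\big\ra_{\sqrt rF}.
\end{equation}
Consider the operators $(U-1)r^{-\zeta}|\nabla_y|^{-\zeta}$ for $0\le\re\zeta\le1$. For $\re\zeta=0$ their norm is at most $2$. For $\re\zeta=1$, Hardy's inequality $\|f/r\|\le\frac2{d-2}\|\nabla_yf\|$ gives
\[
\|(U-1)r^{-\zeta}f\|\le\theta\|(y\cdot\nabla_y+d/2)r^{-\zeta}f\|\lesssim\theta|1+\zeta|\,\|\nabla_yf\| .
\]
Dividing by $1+\zeta$ and applying the three lines theorem at $\zeta=1/2$ proves \eqref{eq:dil}. We take $F=e^{-r}\Phi$ and use $|\nabla_y|\le K^0$. With \eqref{eq:weights}, this gives
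\begin{equation}\label{eq:inv}
\|(U-1)\Phi\|\lesssim N^{-1/2}.
\end{equation}

\emph{Step 2: the virial identity.} We use a finite dilation, as in Weidmann's proof of the virial theorem \cite{W}. For $\Phi'\in H^1$ and $R=(H^\rel+E)\Phi'$, \eqref{eq:scale} gives
\[
(e^\theta-1)E\la\Phi',U\Phi'\ra=e^\theta\la U^{-1}\Phi',R\ra-\la R,U\Phi'\ra .
\]
Suppose that $\|\Phi'\|\le1$, that $\|\Phi'-\Phi\|\le1/10$, and that $|P|\le1$ on $\Phi'$. By \eqref{eq:inv} and $\theta E\ge N^4$, the left side has modulus at least $N^4/2$.

On the right side write $H^\rel=H+(K^\rel-K)-G(V_0-V_\alpha)$. As functions of the momenta, $U^{\mp1}KU^{\pm1}\le K+(e^\theta-1)K^\rel\le2K$. So \eqref{eq:scale}, \eqref{eq:V} and the Cauchy--Schwarz inequality yield, for every $1\le\sigma'\le2$,
\begin{equation}\label{eq:vir}
N^4\lesssim\max_\pm|\la U^{\pm1}\Phi',(H+E)\Phi'\ra|+N+\alpha^{\sigma'-1}\la K^{\sigma'}\ra_{\Phi'} .
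\end{equation}
For $\sigma>1$ take $\Phi'=\Phi$ and $\sigma'=\sigma$. The first term is at most $N^3$, so $\la K^\sigma\ra_\Phi\ge\alpha^{1-\sigma}$ for large $N$.

\emph{Step 3: the case $\sigma=1$.} Let $\Lambda=\frac18\log(1/\alpha)\ge N/8$, and suppose that $\la K\ra_\Phi\le\Lambda$. Put
\[
\chi=\min\big\{1,(2-\Lambda^{-1}\log K)_+\big\},\qquad\Phi'=\chi\Phi .
\]
Then $\|\Phi'-\Phi\|^2\le\Lambda e^{-\Lambda}$, so \eqref{eq:vir} applies. Since $K\le\alpha^{-1/4}$ on $\Phi'$, we have $\alpha\la K^2\ra_{\Phi'}\le1$. Moreover, $(H+E)\Phi'=\chi(H+E)\Phi-G[V_\alpha,\chi]\Phi$, and Lemma \ref{lm:kernel} gives
\[
|\la U^{\pm1}\Phi',[V_\alpha,\chi]\Phi\ra|\lesssim\Lambda^{-1}\la K\ra_\Phi\le1 .
\]
Thus \eqref{eq:vir} with $\sigma'=2$ gives $N^4\lesssim N^3$, which is false for large $N$.
\end{proof}

\end{document}
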